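\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}
\newcommand{\pto}{\rightrightarrows}
\newcommand{\lto}{\Rrightarrow}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\FPos}{\mathrm{FPos}}

\begin{document}
\title[L\'evy's Problem and non-grounding overlaps]{L\'evy's Problem, commutation and non-grounding overlaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L\'evy's Problem, number 13 on the RTA list, asks whether Huet's parallel closure criterion for confluence remains valid when the closing step runs in the opposite direction. We study its three questions together, as one question on the commutation of two left-linear rewriting systems. We prove that one parallel step in either direction suffices when the overlaps are non-grounding, a syntactic condition that holds whenever the left-hand sides of one system have no constant below the root. The systems may be infinite, erasing and duplicating, and their right-hand sides are unrestricted. This answers all three questions affirmatively for this class, with a linear bound on the number of parallel steps on one side of the join. The unrestricted problem is not settled here.
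\end{abstract}

\subjclass[2020]{68Q42}
\keywords{L\'evy's Problem, term rewriting systems, confluence, commutation, critical pairs, parallel steps}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
A terminating rewriting system is confluent as soon as its critical pairs are joinable~\cite{KB}. Without termination, the way they are joined matters. Consider a critical pair, and call its two terms the inner and the outer reduct according to the redex that was contracted. Huet~\cite{Hu} proved that a left-linear system is confluent if the inner reduct always rewrites to the outer one in one parallel step. L\'evy~\cite[Problem~13]{DJK} asked whether confluence also follows if
\begin{quote}
\begin{enumerate}
\item[(Q1)] the outer reduct always rewrites to the inner one in one parallel step; or
\item[(Q2)] it always does so in at most one ordinary step; or
\item[(Q3)] in each critical pair, one of the reducts rewrites to the other in at most one ordinary step.
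\end{enumerate}
\end{quote}
We refer to these three questions as {\bf L\'evy's Problem}. The RTA list~\cite{RTA} singles out (Q3), since it bears on completion procedures that disregard termination. See~\cite{De} for the history.

\subsection{L\'evy's Problem in special cases}
Most extensions of Huet's theorem keep its direction. Toyama~\cite{To} weakened the requirement on root overlaps and passed from confluence to commutation, and van Oostrom~\cite{vO} replaced parallel steps by developments. Gramlich~\cite{Gr} and Okui~\cite{Ok} gave criteria that examine several overlaps at once.

In the opposite direction, Oyamaguchi and Ohta~\cite{OO1,OO2} proved confluence under restrictions on the positions of the closing redexes. Oyamaguchi and Hirokawa~\cite{OH} gave another partial solution by isolating the rules used to close critical pairs. In~\cite{HNOO,OH}, confluence is reduced to that of such a closing subsystem, provided its duplicating rules terminate relative to the whole system.

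The difficulty appears when one outer redex overlaps two parallel inner ones. Under (Q1) the outer reduct reaches the term in which one inner redex is contracted, and a second step is needed for the other. So a parallel step turns into two, and the induction in Huet's proof breaks down.

\subsection{L\'evy's Problem for non-grounding overlaps}
We allow the number of parallel steps to grow, and control where the additional step takes place. No condition is put on the positions of the closing redexes, and no rule is assumed to terminate.

In Section~\ref{sec:form} we formulate a commutation problem that contains (Q1), (Q2) and (Q3) (Problem~\ref{pr:comm}), and we introduce non-grounding overlaps. We also show that Toyama's weaker requirement on root overlaps cannot be used in L\'evy's Problem (Proposition~\ref{pp:root}).

Section~\ref{sec:mark} provides the tools. Pushing one step through a sequence of parallel steps will cost one additional parallel step, located inside the contractum. That step has to be moved to the front of the sequence, which is impossible across a rule that duplicates it. We therefore mark the symbols that later steps may use, and keep the marks out of duplicated subterms.

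In Section~\ref{sec:main} we prove that Problem~\ref{pr:comm} has a positive answer for non-grounding overlaps (Theorem~\ref{thm:main}). In particular, each of (Q1), (Q2) and (Q3) implies confluence for every left-linear system whose left-hand sides have no constant below the root (Corollary~\ref{co:conf}). Remark~\ref{re:open} describes the case that remains open.

\smallskip
\noindent
{\bf Notations.} We follow~\cite{BN}. In a rule $l\to r$, the term $l$ is not a variable and $\Var(r)\subseteq\Var(l)$. Systems may be infinite. We write $p\leq q$ if the position $p$ is a prefix of $q$. Two positions are {\bf comparable} if one is a prefix of the other, and {\bf parallel} otherwise. The set of non-variable positions of a term $w$ is $\FPos(w)$. A parallel step $\pto$ contracts a possibly empty set of redexes at pairwise parallel positions.

Throughout, $R$ and $S$ are left-linear systems over one signature. {\bf Reducible} means reducible in $R\cup S$, and a position is reducible if the subterm there is.

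\section{Formulations of L\'evy's Problem}\label{sec:form}
In this section we recall critical peaks and state the problem in the form in which we treat it.

\subsection{Critical peaks}
The {\bf pattern} of a redex of $l\to r$ at position $p$ is the set $p\cdot\FPos(l)$. Two redexes {\bf overlap} if their patterns meet. Under a parallel step, a position that is not at or below a contracted redex is its own {\bf descendant}. A position inside the instance of a variable of a contracted redex has one descendant in each copy of that instance. We use {\bf ancestor} for the converse relation. The ancestor of a reducible position is reducible, because its subterm either is unchanged or contains a contracted redex.

\begin{defn}
Let $g\to d$ in $R$ and $l\to r$ in $S$ have no common variable. A {\bf critical peak} $t\leftarrow_S u\to_R s$ arises in one of two ways.
\begin{enumerate}
\item For $o\in\FPos(g)$ and a most general unifier $\mu$ of $g|_o$ and $l$, put
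$$u=g\mu,\quad s=d\mu,\quad t=u[r\mu]_o,\quad e=o.$$
\item For $o\in\FPos(l)$ and a most general unifier $\mu$ of $l|_o$ and $g$, put
$$u=l\mu,\quad s=u[d\mu]_o,\quad t=r\mu,\quad e=\varepsilon.$$
\end{enumerate}
In both cases $e$ is the position of the $S$-redex and $t|_e=r\mu$.
\end{defn}

We use the following standard consequences of left-linearity. The term $u$ is linear, and $\FPos(u)$ is the union of the two patterns. For $x\in\Var(l)$, the term $x\mu$ is a variable or, up to renaming, a proper subterm of $g$. Whenever an $R$-redex and an $S$-redex overlap, the two steps are an instance of a critical peak placed in a context. Finally, the linearity of $u$ gives the following.
\begin{quote}
(V) Each variable of $t$ either occurs exactly once, at a position parallel to $e$, or occurs once in each copy of $x\mu$ for a single $x\in\Var(r)$ and nowhere else.
\end{quote}

\subsection{L\'evy's Problem via commutation}
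The systems $R$ and $S$ {\bf commute} if $w\to_S^*w_1$ and $w\to_R^*w_2$ imply $w_1\to_R^*w_3$ and $w_2\to_S^*w_3$ for some $w_3$. For $R=S$ this is confluence.

\begin{problem}\label{pr:comm}
Suppose that every critical peak $t\leftarrow_S u\to_R s$ satisfies $t\pto_R s$ or $s\pto_S t$. Do $R$ and $S$ commute?
\end{problem}

For $R=S$, the hypothesis says that each critical pair is closed by one parallel step in some direction. It follows from each of (Q1), (Q2) and (Q3).

\begin{defn}\label{de:ng}
A critical peak is {\bf non-grounding} if
\begin{enumerate}
\item[(a)] $x\mu$ is not ground for any $x\in\Var(r)$; and
\item[(b)] the ground subterms of $x\mu$ for $x\in\Var(r)$, and the ground subterms of $t$ at positions parallel to $e$, are irreducible.
\end{enumerate}
\end{defn}

Every ground term occurring in (a) or (b) is a proper subterm of $g$. So both conditions hold if $g$ has no constant below the root.

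In Huet's direction, Toyama~\cite{To} showed that for the ordered critical pairs $(t,s)$ from root overlaps it is enough to have a term $w$ with $t\pto w$ and $s\to^*w$. This is not so in the opposite direction. The next example is adapted from an example of L\'evy reported in~\cite{Hu}.

\begin{prop}\label{pp:root}
There is a non-confluent left-linear system that satisfies {\rm (Q2)} at all non-root overlaps and Toyama's condition at all root overlaps.
\end{prop}

\begin{proof}
Take the rule $A\to B$ and, for $i=1,2$, the rules
\begin{gather*}
F_i(A,A)\to C,\qquad C\to F_i(A,B),\qquad C\to F_i(B,A),\\
F_i(B,x)\to F_i(x,x),\qquad F_i(x,B)\to F_i(x,x).
\end{gather*}
The non-root overlaps are those of $A$ in $F_i(A,A)$, and the rules for $C$ close them as in (Q2). The root overlap at $F_i(B,B)$ is trivial. The four one-step reducts of $C$ all rewrite back to $C$, hence to one another, which gives Toyama's condition. But $C$ rewrites to $F_1(B,B)$ and to $F_2(B,B)$, and each of these rewrites only to itself.
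\end{proof}

\section{Supported positions and marked terms}\label{sec:mark}
We first specify the positions of a contractum that may carry marks. We then define rewriting on marked terms.

\subsection{Supported positions}
A {\bf core} of a term $w$ is a position of a reducible ground subterm of $w$ whose proper subterms are all irreducible.

\begin{defn}
A position $y$ of an instance of $w$ is {\bf supported by $w$} if
\begin{enumerate}
\item[(S1)] for some variable of $w$, all its occurrences in $w$ are comparable with $y$; or
\item[(S2)] $w$ has a core, and $y$ is a prefix of every core of $w$.
\end{enumerate}
\end{defn}

\begin{remark}\label{re:once}
Suppose that a supported position lies at or below an occurrence of a variable $x$ of $w$. Then (S2) is impossible, and (S1) can hold only for $x$. So $x$ occurs exactly once in $w$, and every position comparable with that occurrence is supported.
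\end{remark}

Support passes from the right-hand side of a rule to the reduct in a critical peak.

\begin{lemma}\label{lem:ext}
Let $t\leftarrow_S u\to_R s$ be a non-grounding critical peak with $S$-rule $l\to r$, and let $y$ be a reducible position of an instance $t\tau$. If $y$ has the form $ey'$, assume that $y'$ is supported by $r$. Then $y$ is supported by $t$.
\end{lemma}

\begin{proof}
{\bf Case 1.} $y$ is parallel to $e$. By Definition~\ref{de:ng}(b), $y$ is not the position of a ground subterm of $t$. So it is comparable with a variable position of $t$, which is again parallel to $e$. That variable occurs once by (V), and (S1) holds.

\smallskip\noindent
{\bf Case 2.} $y<e$. If $t|_y$ contains a variable, then all occurrences of that variable lie below $y$ by (V), and (S1) holds. Otherwise $t|_y$ is ground and reducible, so $t$ has a core and no core lies strictly above $y$. By Definition~\ref{de:ng}(b), every core is comparable with $e$, hence with $y$. So (S2) holds.

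\smallskip\noindent
{\bf Case 3.} $y=ey'$, and $y'$ satisfies (S1) in $r$ for a variable $x$. Suppose that $y'$ is a prefix of every occurrence of $x$. By Definition~\ref{de:ng}(a), $x\mu$ contains a variable, and by (V) this variable gives (S1) in $t$. Otherwise $y'=oy''$, where $o$ is the only occurrence of $x$. By Definition~\ref{de:ng}(b), $y''$ is comparable with a variable position of $x\mu$. That variable occurs once in $t$, and (S1) holds.

\smallskip\noindent
{\bf Case 4.} $y=ey'$, and $y'$ satisfies (S2) in $r$. A core of $t$ is not strictly above $e$, since $r$ has a core. By Definition~\ref{de:ng}(b), it is neither parallel to $e$ nor inside a copy of some $x\mu$. So it is $ec$ with $c\in\FPos(r)$ and $(r|_c)\mu$ ground. By Definition~\ref{de:ng}(a), $r|_c$ is itself ground. Thus the cores of $t$ are exactly the positions $ec$ with $c$ a core of $r$, and (S2) holds.
\end{proof}

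Support also passes from that reduct to the right-hand sides of the closing rules.

\begin{lemma}\label{lem:res}
Let $w|_q=r\pi$, where $\pi$ maps no variable of $r$ to an irreducible ground term. If $qy$ is supported by $w$, then $y$ is supported by $r$.
\end{lemma}

\begin{proof}
Note that a prefix of a position comparable with $y$ is comparable with $y$.

Suppose that (S1) holds for a variable $z$ of $w$. Its occurrences are leaves of $w$ comparable with $qy$, so they all lie at or below $q$. Hence $z$ occurs in $x\pi$ for some $x\in\Var(r)$. Each occurrence of $x$ in $r$ is a prefix of an occurrence of $z$ in $r\pi$, and so is comparable with $y$.

Suppose that (S2) holds, so that all cores of $w$ lie at or below $qy$. If $x\pi$ has a core for some $x\in\Var(r)$, then each occurrence of $x$ is a prefix of a core of $r\pi$, and (S1) holds for $x$. Otherwise each core $c$ of $r\pi$ lies in $\FPos(r)$. A variable of $r|_c$ would be mapped to an irreducible ground term, so $r|_c$ is ground. Thus $r$ and $r\pi$ have the same cores, and (S2) holds in $r$.
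\end{proof}

\subsection{Layers and admissible sets}
A {\bf marked term} is a term together with a prefix-closed set of reducible positions, called its marks. Whenever we carry marks over to a new term, we drop those at positions that have become irreducible. We write $m\sqsubseteq m'$ if $m$ and $m'$ have the same underlying term and every mark of $m$ is a mark of $m'$.

\begin{defn}
A {\bf layer} $m\lto n$ is a parallel $S$-step between the underlying terms, with a rule specified for each contracted redex, such that
\begin{enumerate}
\item[(L1)] every reducible position in the pattern of a contracted redex is marked in $m$;
\item[(L2)] if $l\to r$ is applied at $p$ and $py$ is marked in $n$, then $y$ is supported by $r$;
\item[(L3)] if a marked position of $n$ has an ancestor, that ancestor is marked in $m$.
\end{enumerate}
We write $m\lto_p n$ if all contracted redexes lie at or below $p$.
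\end{defn}

The empty step gives $m\lto_p m$. A layer remains a layer if marks are added to its source. At positions above a contracted redex, (L3) follows from (L1). The remaining requirements concern each contracted subterm separately, so layers acting inside subterms at parallel positions can be merged into one layer.

\begin{defn}
Let $m$ be a marked term and $Q$ a parallel $R$-step from its underlying term. Let $m/Q$ be the result of $Q$, marked at those reducible positions that
\begin{enumerate}
\item descend from a mark of $m$; or
\item lie above a contracted redex; or
\item lie in $p\cdot\FPos(d)$, where a rule $g\to d$ is applied at $p$.
\end{enumerate}
If $Q$ contracts a single redex $b$, we write $m/b$.
\end{defn}

\begin{defn}
A set $X$ of marked terms is {\bf admissible} if the following hold for all $n\in X$.
\begin{enumerate}
\item[(X1)] If $n\sqsubseteq n'$, then $n'\in X$.
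\item[(X2)] Contracting an $R$-redex at an unmarked position of $n$, and keeping the marks, gives an element of $X$.
\item[(X3)] If $b$ is an $R$-redex of $n$ at position $p$, then $n/b\lto_p n'$ for some $n'\in X$.
\end{enumerate}
For any set $X$ of marked terms, put
$$X^+:=\{\,m\mid m\lto n\text{ for some }n\in X\,\}.$$
\end{defn}

Since the layer in (X3) stays inside the contractum, several parallel redexes need no more layers than one does.

\begin{lemma}\label{lem:par}
Let $X$ satisfy {\rm (X1)}, let $n\in X$, and let $Q$ be a parallel $R$-step from $n$ with all redexes at or below $q$. Suppose that {\rm (X3)} holds in $X$ for every redex whose contractum is one of the contracta of $Q$. Then $n/Q\lto_q n'$ for some $n'\in X$.
\end{lemma}

\begin{proof}
Let $Q$ contract $b_1,\dots,b_k$ at $p_1,\dots,p_k$, and put $n_0=n$. Choose successively
$$n_{i-1}/b_i\lto_{p_i}n_i\in X,\qquad 1\leq i\leq k.$$
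Subterms at positions parallel to $p_i$ do not change. By (L3) they gain no marks, and by (X1) we may assume that they lose none. So $b_i$ is indeed a redex of $n_{i-1}$, with the same marks as in $n$. The $k$ layers act at or below parallel positions, and they merge into a layer $n/Q\lto_q n_k$.
\end{proof}

\section{A sufficient condition for commutation}\label{sec:main}
Section~\ref{ss:state} contains the theorem, its consequence for L\'evy's Problem and two examples. Section~\ref{ss:proof} contains the proof.

\subsection{The main theorem and examples}\label{ss:state}

\begin{theorem}\label{thm:main}
Let $R$ and $S$ be left-linear systems. Suppose that every critical peak $t\leftarrow_S u\to_R s$ satisfies one of the following conditions:
\begin{enumerate}
\item[(i)] $t\pto_R s$;
\item[(ii)] $s\pto_S t$, and the peak is non-grounding.
\end{enumerate}
Then $R$ and $S$ commute. More precisely, if $w\pto_S w_1$ and $w\pto_R^k w_2$, then there is $w_3$ with
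$$w_1\to_R^*w_3\quad\text{and}\quad w_2\pto_S^{k+1}w_3.$$
\end{theorem}

Thus Problem~\ref{pr:comm} has a positive answer for arbitrary $S$ if no left-hand side of $R$ has a constant below the root. Taking $R=S$ gives a confluence criterion, which is decidable for finite systems.

\begin{coro}\label{co:conf}
Let $R$ be a left-linear system in which each critical pair is closed by one parallel step in some direction; for instance, let $R$ satisfy {\rm (Q1)}, {\rm (Q2)} or {\rm (Q3)}. Then $R$ is confluent if
\begin{enumerate}
\item no left-hand side has a constant below the root; or, more generally,
\item no left-hand side has a reducible ground proper subterm, and no unifier of a critical peak maps a variable to a ground term.
\end{enumerate}
\end{coro}

\begin{proof}
In both cases all critical peaks are non-grounding.
\end{proof}

\begin{exam}
Consider the system
$$\begin{array}{ll}
A(x)\to B(x), & F(A(x),A(y))\to C(x,y),\\
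C(x,y)\to F(B(x),A(y)), & C(x,y)\to F(A(x),B(y)),\\
F(B(x),A(y))\to F(A(x),B(y)),\quad & \Omega\to H(A(\Omega)),\\
H(A(x))\to K(x,x,\Omega), & H(B(x))\to K(x,x,\Omega).
\end{array}$$
The three overlaps of $A(x)$ with the rules for $F$ are closed by one step from the outer reduct to the inner one. The overlap in $H(A(x))$ is closed by one step from the inner reduct to the outer one. The root overlap at $C(x,y)$ is closed by the second rule for $F$. So (Q3) holds, and the system is confluent by Corollary~\ref{co:conf}(1).

Both directions are needed here, so Huet's condition and (Q1) both fail. Every closing subsystem contains the duplicating rule for $H(B(x))$, which is used infinitely often in a reduction from $\Omega$. So the relative termination hypothesis of~\cite{HNOO,OH} fails. Moreover, $C(x,y)$ does not reach the normal form $F(B(x),B(y))$ within one development, so the criteria of~\cite{Gr,Ok} do not apply. The same pair shows that the bound $k+1$ is attained for $k=1$.
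\end{exam}

\begin{exam}
Consider the system
\begin{gather*}
G(x)\to P(x,\Omega,\Omega),\qquad F(G(x),0)\to F(D(x,\Omega),K(0,x)),\\
D(x,y)\to P(x,y,y),\qquad K(x,y)\to x,\qquad \Omega\to F(G(\Omega),0).
\end{gather*}
Its only non-trivial critical pair is closed as in (Q1):
$$F(D(x,\Omega),K(0,x))\pto F(P(x,\Omega,\Omega),0).$$
This step erases a copy of $x$ and duplicates the non-terminating ground term $\Omega$. The system is confluent by Corollary~\ref{co:conf}(2).
\end{exam}

\begin{remark}\label{re:open}
We do not know whether ``non-grounding'' can be omitted from Theorem~\ref{thm:main}. It is needed only for Lemma~\ref{lem:ext}. For example, both occurrences of $K$ are supported by $F(K(x),K(y))$. An overlap that binds $x$ and $y$ to $0$ turns this term into $F(K(0),K(0))$, and a closing rule may then produce the two marked subterms by duplication. By Corollary~\ref{co:conf}, a counterexample to any of L\'evy's questions must have an overlap that binds a variable to a ground term, or a left-hand side with a reducible ground proper subterm.
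\end{remark}

\subsection{The proof of Theorem~\ref{thm:main}}\label{ss:proof}
We first enlarge $S$ by all rules $l\theta\to r\theta$, where $l\to r$ is in $S$ and $\theta$ replaces some variables by irreducible ground terms. Such instances were also used in~\cite{OH}. The enlarged system is left-linear and has the same steps.

It also satisfies the hypothesis of the theorem. Indeed, no left-hand side unifies with an irreducible ground term. So a critical peak of $l\theta\to r\theta$ is an instance of a critical peak of $l\to r$, and it inherits the closing step. The terms $x\mu$ for the remaining variables $x$, and the subterms at positions parallel to $e$, are unchanged. Hence a non-grounding peak stays non-grounding. From now on $S$ denotes the enlarged system.

\begin{prop}\label{pp:plus}
Under the hypothesis of Theorem~\ref{thm:main}, if $X$ is admissible, then so is $X^+$.
\end{prop}

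\begin{proof}
Condition (X1) for $X^+$ is clear. Let $m\lto n\in X$ be a layer, let $P$ be its set of redexes, and let $b$ be an $R$-redex of $m$ at position $p$.

For (X2), suppose that $p$ is unmarked. By (L1), $p$ is neither above a redex of $P$ nor in the pattern of one. So $b$ is parallel to all redexes of $P$, or lies in a variable instance of one of them. By (L3), the descendants of $p$ are unmarked in $n$. Contracting these copies of $b$ gives some $n'\in X$ by (X2). The redexes of $P$ then form a layer to $n'$ from the term obtained by contracting $b$ in $m$ and keeping the marks. This proves (X2) for $X^+$.

For (X3), we must find $m'\in X^+$ with $m/b\lto_p m'$. Note that it is enough to show $m/b\in X^+$. We treat all $m$, $P$ and $b$ together, by lexicographic induction on the pair
$$(\text{size of the contractum of }b,\ |P|).$$

\smallskip\noindent
{\bf Case I: $b$ lies in the instance of a variable $x$ of some $a\in P$.} Let $l\to r$ be the rule of $a$. If no descendant of $p$ is marked in $n$, contract all copies of $b$ in $n$. By (X2) this gives $n'\in X$, and as above $P$ gives a layer $m/b\lto n'$. So $m/b\in X^+$.

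Suppose that a descendant $p'$ of $p$ is marked in $n$. By (L2) and Remark~\ref{re:once}, $x$ occurs once in $r$, and $p'$ is the only descendant. We also write $b$ for the redex of $n$ at $p'$. By (X3) for $X$,
$$n/b\lto_{p'}n'\in X.$$
Let $m'$ be obtained from $m/b$ by replacing the marked subterm at $p$ by $n'|_{p'}$. By (L3) we have $(n/b)|_{p'}\sqsubseteq(m/b)|_p$. So the same redexes give a layer $m/b\lto_p m'$.

We check that $P$ gives a layer $m'\lto n'$. A pattern position that is reducible in $m'$ was reducible in $m$, so it was marked and still is. This is (L1). The marks of $n'$ that are not at or below $p'$ are marks of $n$, so they inherit (L2) and (L3). Those at or below $p'$ satisfy (L2) by Remark~\ref{re:once}, and (L3) by the definition of $m'$. Hence $m'\in X^+$.

\smallskip\noindent
{\bf Case II: each redex of $P$ is parallel to $b$ or lies in a variable instance of $b$.} By left-linearity, the rule of $b$ applies at $p$ in $n$, and we again call this redex $b$. By (X3) for $X$,
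$$n/b\lto_p n'\in X.$$
Let $m'$ be obtained from $m/b$ by replacing the marked subterm at $p$ by $(n/b)|_p$.

The redexes of $P$ below $p$ have pairwise parallel copies in $m/b$, and contracting these gives $m'$. Inside each copy of a variable instance of $b$, the marks of $m/b$ and $m'$ are copied from $m$ and $n$, so (L1)--(L3) hold there. The marks at positions parallel to $p$ do not change. All other reducible positions of $m/b$ are marked. Therefore $m/b\lto_p m'$.

The remaining redexes of $P$ are parallel to $p$. They merge with the layer $n/b\lto_p n'$ into a layer $m'\lto n'$. Hence $m'\in X^+$.

\smallskip\noindent
{\bf Case III: $b$ overlaps some $a\in P$.} Let $p_a$ be the position of $a$, and let $q$ be the shorter of $p$ and $p_a$. Let $m_a$ be obtained from $m$ by replacing the marked subterm at $p_a$ by $n|_{p_a}$. Then $P\setminus\{a\}$ gives a layer $m_a\lto n$, so $m_a\in X^+$.

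There are a critical peak $t\leftarrow_S u\to_R s$ and a substitution $\tau$ such that the subterms of $m_a$, $m$ and $m/b$ at $q$ are $t\tau$, $u\tau$ and $s\tau$. We record three facts.
\begin{enumerate}
\item[(F1)] In $m/b$, every reducible position above $q$ or in $q\cdot\FPos(s)$ is marked.
\item[(F2)] Let $z\in\Var(u)$. If a position in a copy of $z\tau$ is marked in $m_a$, then the corresponding position is marked in every copy of $z\tau$ in $m/b$.
\item[(F3)] At positions parallel to $q$, the terms $m_a$ and $m/b$ have the same marks.
\end{enumerate}
For (F1), such a position lies above $p$, or belongs to the right-hand side inserted by $b$, or descends from a reducible position in the pattern of $a$. The last kind is marked in $m$ by (L1). For (F2), the corresponding position in the unique copy of $z\tau$ in $u\tau$ is marked in $m$, by (L3) and the definition of $m_a$. Fact (F3) is immediate.

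\smallskip\noindent
{\bf Case III.1.} The peak is non-grounding and $s\pto_S t$. Let this step apply rules $l_i\to r_i$ at positions $q_i$, so that $t|_{q_i}=r_i\pi_i$. Since $S$ was enlarged, we may choose the rules so that no $\pi_i$ maps a variable to an irreducible ground term. We claim that the instance of this step at $q$ is a layer
\begin{equation}\label{eq:back}
m/b\lto_q m_a.
\end{equation}
Its patterns lie in $q\cdot\FPos(s)$, so (L1) follows from (F1). Condition (L3) follows from (F1)--(F3). For (L2), let $qy$ be marked in $m_a$. If $y=ey'$, then $y'$ is supported by the right-hand side of the rule of $a$, by (L2) for $m\lto n$. So in every case $y$ is supported by $t$, by Lemma~\ref{lem:ext}. If $y=q_iy''$, then $y''$ is supported by $r_i$, by Lemma~\ref{lem:res}. This proves the claim.

If $q=p$, we take $m'=m_a$. Otherwise $q=p_a$. Then the redexes of $P\setminus\{a\}$ are parallel to $q$, and they merge with~\eqref{eq:back} into a layer $m/b\lto n$. So $m/b\in X^+$.

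\smallskip\noindent
{\bf Case III.2.} $t\pto_R s$. Let $Q$ be the instance of this step at $q$. By (F1)--(F3),
\begin{equation}\label{eq:forth}
m_a/Q\sqsubseteq m/b.
\end{equation}

Suppose first that $q=p_a$. Then $n$ and $m_a$ have the same marked subterm at $q$. Lemma~\ref{lem:par}, applied to $X$, gives $n/Q\lto_q n'\in X$. By~\eqref{eq:forth}, this layer merges with $P\setminus\{a\}$ into a layer $m/b\lto n'$. So $m/b\in X^+$.

Suppose now that $q=p<p_a$. As in Huet's proof, we contract $a$ first and replace $b$ by $Q$. If $Q$ contracts a single redex at $p$, that redex has the same contractum as $b$, and the layer $m_a\lto n$ has fewer redexes than $P$. So the induction hypothesis applies to it. Otherwise all contracta of $Q$ are proper subterms of the contractum of $b$. Then the induction hypothesis allows us to apply Lemma~\ref{lem:par} to $X^+$. In both cases $m_a/Q\lto_p m'$ for some $m'\in X^+$, and~\eqref{eq:forth} gives $m/b\lto_p m'$.

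\smallskip
The three cases are exhaustive, so $X^+$ satisfies (X3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $w\pto_S w_1$ and $w\pto_R^k w_2$. Let $X_0$ consist of all $R$-reducts of $w_1$, with all possible markings. It is admissible, with empty layers in (X3). By Proposition~\ref{pp:plus}, all the sets $X_{j+1}:=X_j^+$ are admissible.

Mark every reducible position of $w$ and no position of $w_1$. Then $w\pto_S w_1$ is a layer, so a marking of $w$ lies in $X_1$. If $m\in X_j$ and $Q$ is a parallel $R$-step from $m$, then $m/Q\in X_{j+1}$ by Lemma~\ref{lem:par}. Hence a marking of $w_2$ lies in $X_{k+1}$. Forgetting the marks, we obtain $w_2\pto_S^{k+1}w_3$ for an $R$-reduct $w_3$ of $w_1$.

Commutation follows by induction on the length of the $S$-reduction.
\end{proof}

\end{document}
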